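# The completed space of compact Cauchy hypersurfaces is CAT(0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monclair showed that the $L^2$ metric on the space of spacelike Cauchy hypersurfaces of a spatially compact spacetime has positive distance and non-positive sectional curvature. We prove that its metric completion is always CAT(0), which answers his question, and we identify the completion. We also settle his conjecture on geodesics. Smooth geodesics are unique and minimizing, but in every such spacetime they can fail to exist between arbitrarily $C^\infty$-close hypersurfaces. Existence and uniqueness both hold in the class of achronal Lipschitz hypersurfaces.

## 1. Introduction

Let $(M,g)$ be a smooth connected globally hyperbolic spacetime of dimension $n+1\ge2$ with compact Cauchy hypersurfaces. Let $\mathfrak C$ be the space of its smooth spacelike Cauchy hypersurfaces. A path $S_s$ with normal velocity $uN$, where $N$ is the future unit normal, has speed $(\int_{S_s}u^2dA)^{1/2}$. Let $d$ be the infimum of the lengths of piecewise smooth paths, and let $\overline{\mathfrak C}$ be the metric completion.

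### Previous results

Monclair [M, Theorems 1.1, 1.2] proved that $d$ is a distance and that the sectional curvature is non-positive. In infinite dimensions the curvature formula does not by itself give triangle comparison. He asked whether $\mathfrak C$ or $\overline{\mathfrak C}$ is CAT(0) [M, Question 1.4]. He also conjectured that any two points of $\mathfrak C$ are joined by a unique geodesic, which is the only minimizing path [M, Conjecture 1.3].

Later work concerns an $L^\infty$ analogue $d_J$. Lange and Peteranderl [LP] introduced it and showed that it is proper and geodesic under a completeness assumption. For timelike geodesically complete $M$, Takahashi [T] showed that $d_J$ is injective, and that it is not CAT(0) under the timelike convergence condition. He recalls Monclair's question in [T, Remark 8.4]. To my knowledge, Monclair's two theorems remain the best results on $d$.

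### New results

By [BS, Theorem 1.2] we may write
$$M=\Sigma\times\mathbb R,\qquad g=\beta\,(-dt^2+k_t),$$
where $\beta>0$, the $k_t$ are Riemannian metrics, and $\Sigma\times\{0\}$ is any prescribed element of $\mathfrak C$. Identify functions on $\Sigma$ with their graphs, and define the *slope* $\lambda_f(x)=|d_xf|_{k_{f(x)}}$. Then $\mathfrak C=\{f\in C^\infty(\Sigma):\lambda_f<1\}$ by [M, Lemma 2.4]. Put
$$\mathcal A=\{f\text{ Lipschitz}:\lambda_f\le1\text{ a.e.}\}.$$
These are the achronal graphs. Write $\vee,\wedge$ for pointwise maximum and minimum, and $\pi_Tf=(f\vee(-T))\wedge T$.

No curvature or completeness assumption is made in the following theorems.

**Theorem A.** *The space $(\overline{\mathfrak C},d)$ is CAT(0).*

**Theorem B.**

1. *$\mathcal A$ embeds in $\overline{\mathfrak C}$, and $d$ induces on $\mathcal A$ the topology of uniform convergence.*
2. *The unique metric geodesic $(f_s)$ between $f_0,f_1\in\mathcal A$ stays in $\mathcal A$, and $f_0\wedge f_1\le f_s\le f_0\vee f_1$. Moreover*
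$$d(f_0,f_1)^2=d(f_0,f_0\wedge f_1)^2+d(f_0\wedge f_1,f_1)^2 .$$
3. *$\overline{\mathfrak C}$ is the set of $f:\Sigma\to[-\infty,\infty]$ such that $\pi_Tf\in\mathcal A$ for all $T$ and $\sup_Td(0,\pi_Tf)<\infty$. The distance is $d(f,h)=\lim_{T\to\infty}d(\pi_Tf,\pi_Th)$.*

A *smooth geodesic* is a smooth path $[0,1]\to\mathfrak C$ that is critical for the energy $E=\int_0^1\int u^2dA\,ds$ with fixed endpoints. Equivalently, it is a geodesic of the Levi-Civita connection of [M].

**Theorem C.**

1. *Every smooth geodesic minimizes length. It is the only smooth geodesic between its endpoints and, up to reparametrization, the only minimizing path.*
2. *Let $S_0,S_1\in\mathfrak C$ intersect; $S_1=S_0$ is allowed. Then $S_1$ is a $C^\infty$-limit of elements of $\mathfrak C$ that are not joined to $S_0$ by any smooth geodesic.*
3. *For every $\kappa'\in(0,1]$ there are two elements of $\mathfrak C$ whose midpoint is not of class $C^{1,\kappa'}$. Hence $\mathfrak C$ itself is never a geodesic space, and so is never CAT(0).*

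### Method and credit

We prove Theorem A without solving the geodesic equation. We order a fine net in $M$ by the relation "proper time at least $\varepsilon$" and show that $d$ is the limit of the distances in the associated CAT(0) cube complexes. The cube complex of a poset is classical; see [AOS]. Replacing spacetime by a poset is the idea of causal set theory [BLMS].

Theorem B is modelled on Darvas's results for Kähler potentials [D]. The resonance argument for C(2) is inspired by Lempert and Vivas [LV]. Sections 5 and 6.3 use the classical method of calibrations.

We use the following facts from [BH, Chapters II.1, II.2, II.11].

* **(F1)** A complete metric space is CAT(0) if and only if it has approximate midpoints and satisfies the four-point condition. This condition says that any four cyclically ordered points admit a planar quadrilateral with the same sides and with diagonals at least as long. It is a closed condition on the six distances.
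* **(F2)** Products of CAT(0) spaces are CAT(0). So are gluings of two CAT(0) spaces along complete convex subsets (Reshetnyak).
* **(F3)** In a CAT(0) space, geodesics $(x_s)_{s\in[0,1]}$ are unique, depend continuously on their endpoints, and satisfy
$$d(z,x_s)^2\le(1-s)d(z,x_0)^2+s\,d(z,x_1)^2-s(1-s)d(x_0,x_1)^2.$$
By uniqueness, the image of a 1-Lipschitz retraction is convex.
* **(F4)** In a CAT(0) space, if $x'$ is the nearest point to $x$ in a convex set containing $y$, then $d(x,y)^2\ge d(x,x')^2+d(x',y)^2$.

## 2. Preliminaries

Fix a Riemannian metric on $\Sigma$, with measure $dx$, and measure diameters in $M$ with the product metric. Write $dV=\omega\,dx\,dt$ for the volume of $g$. For a path of graphs put $\xi=dt-df$ and $|\xi|=\sqrt{-g(\xi,\xi)}$. Then
$$u=\frac{\dot f}{|\xi|},\qquad dA=\omega|\xi|\,dx,\qquad u^2dA=e(f)\,dx,\quad e(f)=\frac{\omega\dot f^2}{|\xi|}=\frac{\sqrt\beta\,\omega\,\dot f^2}{\sqrt{1-\lambda_f^2}}.\tag{1}$$
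Coefficients are evaluated on the graph. Reparametrization shows that $d^2=\inf E$.

The set $\mathcal A$ is closed under $\vee$, $\wedge$ and uniform limits. By Arzelà–Ascoli, $\mathcal A_T=\{f\in\mathcal A:|f|\le T\}$ is compact in the uniform topology.

Constants $C,c>0$ may depend on a compact slab whose interior contains the graphs considered. On such a slab, $|\cdot|_{k_{t'}}\le \exp(C_0|t-t'|)\,|\cdot|_{k_t}$ for covectors. We use three operations.

**Flattening.** Put $\Psi_\eta(t)=t-\eta\exp((C_0+1)t)$. For small $\eta\ge0$,
$$0<\Psi_\eta'\le1,\qquad|\Psi_\eta(t)-t|\le C\eta,\qquad\lambda_{\Psi_\eta\circ f}\le \exp(-c\eta)\,\lambda_f.\tag{2}$$
Indeed, with $\eta'=\eta\exp((C_0+1)f)$, the slope is multiplied by at most $(1-(C_0+1)\eta')\exp(C_0\eta')\le \exp(-\eta')$.

**Smoothing.** Take a finite atlas, a subordinate partition of unity $\chi_i$, and a standard mollifier $\varrho_\delta$. Put $J_\delta h=\sum_i\chi_i\,(\varrho_\delta*_ih)$, where $*_i$ is convolution in the $i$th chart. This operator is positive and preserves constants. Also $\int J_\delta h\,dx\le(1+o(1))\int h\,dx$ as $\delta\to0$, uniformly in $h\ge0$.

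If $h$ oscillates by $O(\delta)$ on balls of radius $O(\delta)$, then $\sum d\chi_i=0$ gives
$$d(J_\delta h)=\sum_i\chi_i\,d(\varrho_\delta*_ih)+O(\delta).\tag{3}$$
For $f\in\mathcal A$ it follows that $\lambda_{J_\delta f}\le1+O(\delta)$, so $\Psi_\eta\circ J_\delta f\in\mathfrak C$ when $\delta\ll\eta$. Thus $\mathfrak C$ is uniformly dense in $\mathcal A$.

**Regularized maximum.** Let $|\cdot|_r$ be smooth, even, convex, and equal to $|\cdot|$ outside $[-r,r]$. Put $m_r(f,h)=\frac12(f+h+|f-h|_r)$, so that $f\vee h\le m_r(f,h)\le (f\vee h)+r$.

Let $f,h$ be piecewise smooth families of spacelike graphs over a compact subset of $[0,1]\times\Sigma$. The first derivatives of $m_r(f,h)$ are convex combinations of those of $f$ and $h$, with weights $\gamma$ and $1-\gamma$. Where $|f-h|\le r$, the three functions differ by $O(r)$. The function $(v,\xi)\mapsto v^2/\sqrt{1-|\xi|^2}$ is convex for any Euclidean norm. Hence $m_r(f,h)$ is spacelike for small $r$, and
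$$e(m_r(f,h))\le\gamma\,e(f)+(1-\gamma)\,e(h)+O(r).$$
Since $e(f)=e(h)$ almost everywhere on $\{f=h\}$, we get
$$\limsup_{r\to0}\iint e(m_r(f,h))\le\iint_{\{f\ge h\}}e(f)+\iint_{\{f<h\}}e(h).\tag{4}$$
The analogous statement holds for the minimum.

**Lemma 1.** *For $f,h\in\mathfrak C$ in a fixed slab with $\|f-h\|_\infty$ small, $d(f,h)\le C\|f-h\|_\infty^{3/4}$.*

*Proof.* Put $r=\|f-h\|_\infty$ and $\eta=(C_0+1)r/c$, with $c$ as in (2). The path $\Psi_s\circ f$, $0\le s\le\eta$, has speed at most $Cs^{-1/4}$, hence length at most $Cr^{3/4}$. The same holds for $h$. The linear path from $\Psi_\eta\circ f$ to $\Psi_\eta\circ h$ has slope at most $\exp(C_0r-c\eta)=\exp(-r)$. Its length is therefore at most $Cr\cdot r^{-1/4}$. ∎

**Lemma 2.** *Theorem B(1) holds. For $f,f',h,h'\in\mathcal A$,*
$$d(f\vee h,f'\vee h')^2\le d(f,f')^2+d(h,h')^2,\tag{5}$$
*and likewise for $\wedge$.*

*Proof.* By Lemma 1 and density, the inclusion of $\mathfrak C$ extends to a map $\mathcal A\to\overline{\mathfrak C}$ that is continuous for the uniform topology.

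For injectivity we follow the idea of [M]. Put $\Phi(x,t)=\int_0^t(\sqrt\beta\,\omega)^{1/2}dt'$. By (1), $e(f)\ge(\partial_s\Phi(x,f))^2$, so $d(f,h)\ge\|\Phi(\cdot,f)-\Phi(\cdot,h)\|_{L^2}$. This inequality passes to $\mathcal A$. The map is thus injective, and is a homeomorphism on each compact set $\mathcal A_T$.

For smooth data, apply (4) to a path from $f$ to $f'$ and a path from $h$ to $h'$, and take the infimum of their energies. This gives (5), which extends to $\mathcal A$ by density.

In particular $\pi_T$ is 1-Lipschitz. Suppose $f^j,f\in\mathcal A$ and $d(f^j,f)\to0$, and take $T>\|f\|_\infty$. Then $\pi_Tf^j\to f$ uniformly. Hence $f^j=\pi_Tf^j$ for large $j$, and $f^j\to f$ uniformly. ∎

## 3. Proof of Theorem A

### 3.1 The cube complexes

Let $(P,\prec)$ be a finite strictly partially ordered set with weights $a_p>0$. Define
$$\mathcal K(P)=\{\phi\in[0,1]^P:\ p\prec p'\ \Rightarrow\ \phi_p=1\text{ or }\phi_{p'}=0\}.$$
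This is a union of faces of the cube. Give it the length metric induced by the norm $(\sum a_p\phi_p^2)^{1/2}$. Distances can be computed with polygonal paths. The next lemma is known (see [AOS] for unit weights), and we include a proof.

**Lemma 3.** *$\mathcal K(P)$ is CAT(0).*

*Proof.* Use induction on $|P|$. Let $p'$ be maximal and put $P'=P\setminus\{p'\}$. Let $Y$ be the set of $\phi\in\mathcal K(P')$ with $\phi_p=1$ for all $p\prec p'$.

The set $\{p:p\prec p'\}$ is downward closed, so setting its coordinates equal to $1$ maps $\mathcal K(P')$ to itself. This map is a 1-Lipschitz retraction onto $Y$, so $Y$ is compact and convex. The complex $\mathcal K(P)$ is obtained by gluing $Y\times[0,\sqrt{a_{p'}}]$ to $\mathcal K(P')$ along $Y\times\{0\}$. Apply (F2). ∎

Let $\ell$ be the Lorentzian distance. It is finite and continuous because $M$ is globally hyperbolic.

Fix $T>0$. For small $\varepsilon>0$, partition $\Sigma\times[-T,T]$ into finitely many cells of positive volume and diameter at most $\varepsilon^2$, each the product of a Borel set and an interval. Mark a point $p$ in each cell $C_p$. On the set $P_\varepsilon$ of marked points put
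$$p\prec p'\iff\ell(p,p')\ge\varepsilon,\qquad a_p=\varepsilon\operatorname{vol}(C_p).$$
The reverse triangle inequality makes $\prec$ a strict partial order. Write $(\mathcal K_\varepsilon,d_\varepsilon)$ for the resulting complex. We view its points as step functions on the slab, so the squared norm is $\varepsilon\int\phi^2dV$.

For $S\in\mathfrak C$ define
$$\iota_\varepsilon(S)_p=\min\{1,\ell(p,S)/\varepsilon\},\qquad \ell(p,S)=\max_{z\in S}\ell(p,z).$$
If $p\prec p'$ and $\ell(p',S)>0$, then $\ell(p,S)\ge\varepsilon$. So $\iota_\varepsilon(S)\in\mathcal K_\varepsilon$.

**Proposition 4.** *If $f_0,f_1\in\mathfrak C$ and $|f_0|,|f_1|<T$, then*
$$\lim_{\varepsilon\to0}d_\varepsilon(\iota_\varepsilon f_0,\iota_\varepsilon f_1)=d(f_0,f_1).$$

Theorem A follows from this. Any four points of $\mathfrak C$ lie in some slab, so they satisfy the four-point condition by Lemma 3 and Proposition 4. The condition passes to $\overline{\mathfrak C}$. As the completion of a length space, $\overline{\mathfrak C}$ has approximate midpoints, and (F1) applies.

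### 3.2 The upper bound

Let $S_s$ be a smooth path in $\mathfrak C$. It may leave the slab. Let $\sigma_s$ be the Gaussian normal coordinate of $S_s$, positive towards the past. It is jointly smooth in $(s,p)$ on collars $\{|\sigma_s|<r_0\}$ of uniform width, and $\partial_s\sigma_s=u$ on $S_s$.

When positive, $\ell(p,S_s)$ is realized by a geodesic normal to $S_s$ [O, Theorem 14.44]. Hence $\ell(p,S_s)=\sigma_s(p)$ whenever $0<\ell(p,S_s)<r_0$.

For small $\varepsilon$, each coordinate of $\iota_\varepsilon(S_s)$ is therefore Lipschitz in $s$. Its derivative is $\partial_s\sigma_s(p)/\varepsilon$ where its value lies in $(0,1)$, and is zero almost everywhere else. The cells that contribute lie in $\{-C\varepsilon^2<\sigma_s<\varepsilon+C\varepsilon^2\}$. Thus, uniformly for almost every $s$,
$$\Big\|\frac d{ds}\iota_\varepsilon(S_s)\Big\|^2\le\frac1\varepsilon\sum_{0<\sigma_s(p)<\varepsilon}\operatorname{vol}(C_p)\,(\partial_s\sigma_s(p))^2\le\int_{S_s}u^2dA+O(\varepsilon).$$
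Integrating the speed and taking the infimum over paths gives $\limsup d_\varepsilon(\iota_\varepsilon f_0,\iota_\varepsilon f_1)\le d(f_0,f_1)$.

### 3.3 A thickness estimate

For the lower bound we construct an almost 1-Lipschitz map $\mathcal K_\varepsilon\to\mathfrak C$. Put $\delta=\sqrt\varepsilon$ and $J=J_\delta$. For $\phi\in\mathcal K_\varepsilon$ define
$$h(x)=-T+\int_{-T}^T\phi(x,t)\,dt,\qquad f=Jh,$$
$$h^-(x)=\inf\{t:\phi(x,t)<1\},\qquad h^+(x)=\sup\{t:\phi(x,t)>0\},\qquad w=h^+-h^- .$$
Here $\inf\emptyset=T$ and $\sup\emptyset=-T$. Then $h^-\le h\le h^+$. All estimates below are uniform in $\phi$.

The definition of $\mathcal K_\varepsilon$ says:

$(*)$ *If $\phi(z)<1$ and $\phi(z')>0$, then the marked points $p,p'$ of the cells of $z,z'$ satisfy $\ell(p,p')<\varepsilon$.*

On the slab, $\ell((x,t),(y,t'))\ge c(t'-t)-C\operatorname{dist}(x,y)$. So $(*)$ gives
$$h^+(y)-h^-(x)\le C(\varepsilon+\operatorname{dist}(x,y)).\tag{6}$$
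Consequently
$$0\le w\le C\varepsilon,\qquad|h^\pm(y)-f(x)|\le C(\delta+\operatorname{dist}(x,y)).\tag{7}$$

**Lemma 5.** *For every $r_1>0$ there is $C(r_1)$ such that, for small $\varepsilon$, all $x\in\Sigma$ and all $0\le r\le r_1$,*
$$\sqrt{\beta(x,f(x))}\;Jw(x)\le\varepsilon\big(\cosh r-\lambda_f(x)\sinh r+C(r_1)\delta\big).$$

*Proof.* Constants in this proof may depend on $r_1$. Put $z_0=(x,f(x))$. Choose a $k_{f(x)}$-unit vector $v_1$ with $df(v_1)=\lambda_f(x)$. Then
$$V=(v,v^0)=\beta(z_0)^{-1/2}(v_1\sinh r,\cosh r)$$
is a future unit vector at $z_0$. Work in a chart with $x\in\operatorname{supp}\chi_i$. We claim that
$$h^+(y+\varepsilon v)-h^-(y)\le\varepsilon(v^0+C\delta)\qquad\text{for }|y-x|\le\delta.\tag{8}$$

If either defining set is empty, the left side is non-positive. Otherwise take any $z=(y,t)$ with $\phi(z)<1$ and any $z'=(y+\varepsilon v,t')$ with $\phi(z')>0$. Write $t'-t=\varepsilon(v^0+\kappa)$. We must show $\kappa\le C\delta$, so assume $\kappa>0$.

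We have $h^-(y)\le t<t'\le h^+(y+\varepsilon v)$. By (6), $\kappa=O(1)$. By (7), $z$ and $z'$ are within $O(\delta)$ of $z_0$. Their marked points satisfy
$$p'-p=\varepsilon\,(V+\kappa\partial_t+O(\varepsilon)).$$
Along the coordinate segment from $p$ to $p'$, the metric differs from $g_{z_0}$ by $O(\delta)$. Hence, along that segment,
$$-g(p'-p,p'-p)\ge\varepsilon^2(1+c\kappa-C\delta).$$
The segment is future timelike, and by $(*)$ its length is less than $\varepsilon$. This forces $c\kappa\le C\delta$, proving (8).

Let $H^\pm$ and $H$ be the convolutions of $h^\pm$ and $h$ in this chart. Convolving (8) gives
$$H^+(x+\varepsilon v)-H^-(x)\le\varepsilon(v^0+C\delta).$$
By (7), the second derivatives of $H^+$ are $O(1/\delta)$, and $dH^+-dH=O(\varepsilon/\delta)$. Since $\varepsilon/\delta=\delta$, Taylor's formula yields
$$(\varrho_\delta*_iw)(x)\le\varepsilon\,(v^0-d_xH(v)+C\delta).$$
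Multiply by $\chi_i(x)$, sum over $i$, and use (3). ∎

### 3.4 The lower bound

Fix a small $\eta>0$ and define $R(\phi)=\Psi_\eta\circ f$.

Since $Jw\ge0$, Lemma 5 gives $\lambda_f\le\coth r+O_r(\delta)$ for each $r>0$. So $\lambda_f\le1+o(1)$ as $\varepsilon\to0$. By (2), for small $\varepsilon$,
$$\lambda_{R(\phi)}\le\lambda':=\exp(-c\eta)\lambda_f\le \exp(-c\eta/2).$$
Thus $R(\phi)\in\mathfrak C$.

Now apply Lemma 5 with $\tanh r=\lambda'(x)$. This $r$ is bounded in terms of $\eta$, and
$$\cosh r-\lambda_f\sinh r\le\cosh r-\lambda'\sinh r=\sqrt{1-\lambda'^2}.$$
Therefore
$$\sqrt{\beta(x,f(x))}\;Jw(x)\le\varepsilon\,(1+C_\eta\delta)\sqrt{1-\lambda_{R(\phi)}(x)^2}.\tag{9}$$

Let $\phi$ move along a straight segment in $\mathcal K_\varepsilon$. Then $R(\phi)$ is a smooth path. At interior times, $\dot\phi$ vanishes wherever $\phi\in\{0,1\}$, so $\dot\phi(y,\cdot)$ is supported in $[h^-(y),h^+(y)]$. Put $I(y)=\int\dot\phi(y,t)^2dt$. Cauchy–Schwarz gives $\dot h^2\le wI$, and then $\dot f^2\le(Jw)(JI)$. By (1), (2) and (9),
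$$\int_\Sigma e(R(\phi))\,dx\le(1+C\eta)(1+C_\eta\delta)\;\varepsilon\int_\Sigma\omega(x,f(x))\,JI(x)\,dx.$$
By (7), $\omega(x,f(x))\le(1+C\delta)\,\omega(y,t)$ at every point $(y,t)$ contributing to $JI(x)$. The last integral is therefore at most $(1+o(1))\int\dot\phi^2dV$. So $R:\mathcal K_\varepsilon\to\mathfrak C$ is $(1+C\eta+o(1))$-Lipschitz.

Finally take $\phi=\iota_\varepsilon f_i$. It equals $1$ below $f_i-C\varepsilon$ and $0$ above $f_i+C\varepsilon$, so $h=f_i+O(\varepsilon)$. Hence $\|R(\iota_\varepsilon f_i)-f_i\|_\infty\le C\eta+o(1)$. With Lemma 1 we obtain
$$d(f_0,f_1)\le C\eta^{3/4}+(1+C\eta)\liminf_{\varepsilon\to0}d_\varepsilon(\iota_\varepsilon f_0,\iota_\varepsilon f_1).$$
Letting $\eta\to0$ proves Proposition 4 and Theorem A. ∎

## 4. Proof of Theorem B

Part (1) is in Lemma 2.

For $f_-\le f_+$ in $\mathcal A$, the order interval $[f_-,f_+]\subset\mathcal A$ is compact. By (5), the map $\Pi f=(f\vee f_-)\wedge f_+$ extends to a 1-Lipschitz retraction of $\overline{\mathfrak C}$ onto it. So order intervals are convex. This proves the first assertion of (2).

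Let $f\in\mathcal A$ and $h\in[f_-,f_+]$. At each point, $\Pi f$ lies between $f$ and $h$. The retraction onto $[f\wedge\Pi f,f\vee\Pi f]$ therefore fixes $f$ and sends $h$ to $\Pi f$. Thus $d(f,\Pi f)\le d(f,h)$, and $\Pi f$ is the nearest point to $f$ in $[f_-,f_+]$. By (F4),
$$d(f,h)^2\ge d(f,\Pi f)^2+d(\Pi f,h)^2.\tag{10}$$

Put $m=f_0\wedge f_1$. Applying (10) to the interval $[m,f_1]$ gives "$\ge$" in the formula of (2). Applying (5) to $f_0=f_0\vee m$ and $f_1=m\vee f_1$ gives "$\le$".

For (3), let $z\in\overline{\mathfrak C}$. The maps $\pi_T$ are 1-Lipschitz and eventually fix each point of $\mathfrak C$, so $\pi_Tz\to z$. For $T\le T'$ we have $\pi_T\pi_{T'}=\pi_T$. Hence the $\pi_Tz$ are the truncations of a unique function $f:\Sigma\to[-\infty,\infty]$. This function determines $z$, and $d(0,\pi_Tf)\le d(0,z)$.

Conversely, let $f$ be as in (3). For $T\le T'$, (10) gives
$$d(\pi_Tf,\pi_{T'}f)^2\le d(0,\pi_{T'}f)^2-d(0,\pi_Tf)^2.$$
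So $d(0,\pi_Tf)$ is non-decreasing and bounded, and $(\pi_Tf)$ is Cauchy. Its limit has truncations $\pi_Tf$. The distance formula follows from $\pi_Tz\to z$. ∎

## 5. Proof of Theorem C(1)

Let $S_s$, the graph of $f_s$, be a smooth geodesic. Parametrize it by maps $F_s:\Sigma\to S_s$ with $\partial_sF_s=uN$.

**A conservation law.** The measure $\mu=F_s^*(u^2dA)$ is independent of $s$. To check this at $s=s_0$, use (1) in Gaussian coordinates about $S_{s_0}$, in which $\beta=1$ and $f_{s_0}=0$. At $s_0$ the Euler–Lagrange equation reduces to $2\omega\ddot f+\omega_t\dot f^2=0$. Multiplying by $\dot f$ gives $\partial_se(f)=0$. Since $\partial_sF_s$ is vertical at $s_0$, this says that $\partial_s\mu=0$.

So the open set $O=\{y:u(s,y)\ne0\}$ is independent of $s$, the points $F_s(y)$ with $y\notin O$ do not move, and the geodesic has constant speed $\mu(O)^{1/2}$.

**The map $F:(0,1)\times O\to M$ is injective.** Suppose $F_s(y)=F_{s'}(y')=(x,t)$ with $s\ne s'$. By Rolle's theorem, $\dot f_{s''}(x)=0$ for some $s''$. Then $(x,f_{s''}(x))$ is a stationary point, and so lies on every hypersurface of the path. It must equal $F_s(y)$, which contradicts $y\in O$.

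**Comparison with another path.** Let $S'_r$, $r\in[0,1]$, be a piecewise smooth path from $S_0$ to $S_1$, with graphs $f'_r$ and normal velocity $u'N'$. For $y\in O$ the curve $s\mapsto F_s(y)$ is timelike. Hence
$$s\longmapsto\operatorname{sgn}(u)\,(t-f'_r)(F_s(y))$$
has positive derivative. Let $\sigma_r(y)$ be the measure of the set of $s\in[0,1]$ where this function is negative. Then $\sigma_0=0$, $\sigma_1=1$, and $r\mapsto\sigma_r(y)$ is Lipschitz.

Where $0<\sigma_r<1$, it is the parameter at which the curve crosses $S'_r$, and
$$\partial_r\sigma_r=\frac{u'}{u\nu},\qquad\nu=-g(N,N')\ge1.$$
Elsewhere $\partial_r\sigma_r=0$ almost everywhere.

The crossing map $y\mapsto F_{\sigma_r(y)}(y)$ embeds $\{0<\sigma_r<1\}$ into $S'_r$. The density $\nu\,dA'$ is the contraction of $dV$ with $N$, restricted to $S'_r$. Since $N$ is tangent to the curves $s\mapsto F_s(y)$, the crossing map pulls $u^2\nu\,dA'$ back to $\mu$. Therefore
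$$\int_O(\partial_r\sigma_r)^2d\mu\le\int_{S'_r}u'^2dA'.$$
By Fubini and Cauchy–Schwarz,
$$\mu(O)=\int_0^1\!\!\int_O\partial_r\sigma_r\,d\mu\,dr\le\mu(O)^{1/2}\operatorname{Length}(S').$$
So the smooth geodesic minimizes length. Both uniqueness statements now follow from Theorem A and (F3). ∎

## 6. Crossing hypersurfaces

### 6.1 The equation near a crossing

Let $Z$ be a piece of hypersurface of $\Sigma=\Sigma\times\{0\}$ through a point $x_0$; if $n=1$, then $Z=\{x_0\}$. Take Fermi coordinates $(z,y)$ for $g|_\Sigma$, with $Z=\{y=0\}$, and put $\tau=\sqrt{\beta(x,0)}\,t$. Along $Z$ we have $g=g|_Z+dy^2-d\tau^2$. Write $dV=\omega_0\,dz\,dy\,d\tau$ and set
$$y=\rho\cosh\theta,\qquad\tau=\rho\sinh\theta,$$
where $\rho$ may have either sign.

Consider a family of hypersurfaces $\theta=\vartheta(s,z,\rho)$. The computation in (1), with $\theta$ in place of $t$, gives
$$u^2dA=\rho^2\,b(z,\rho,\vartheta,\rho\vartheta_\rho,\rho\vartheta_z)\,\dot\vartheta^2\,dz\,d\rho,\qquad b(z,\rho,\theta,U,W)=\frac{\omega_0}{|\rho\,d\theta-U\,d\rho-W\!\cdot dz|}.$$
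Here $\rho\,d\theta=\cosh\theta\,d\tau-\sinh\theta\,dy$ and $d\rho=\cosh\theta\,dy-\sinh\theta\,d\tau$. So $b$ is smooth across $\rho=0$ for small $U,W$, and
$$b|_{\rho=0}=b_0(z)\,(1-U^2-|W|^2)^{-1/2},\qquad b_0>0.\tag{11}$$
For variations compactly supported in $\{\rho\neq0,\ 0<s<1\}$, the first variation of the energy is $-\int\rho^2\mathcal L(\vartheta)\,\delta\vartheta$, where
$$\mathcal L(\vartheta)=2\partial_s(b\dot\vartheta)+(\rho\partial_\rho+3)(b_U\dot\vartheta^2)+\rho\,\partial_z\!\cdot(b_W\dot\vartheta^2)-b_\theta\dot\vartheta^2.\tag{12}$$

### 6.2 Proof of Theorem C(2)

Choose the splitting so that $S_0=\{t=0\}$. For an integer $j\ge1$, call $\alpha\ne0$ *$j$-resonant* if
$$\sin\big(\alpha\sqrt{j(j+3)/2}\big)=0.$$
The values that are resonant for some $j$ are dense in $\mathbb R$. After a $C^\infty$-small perturbation, $S_1$ meets $S_0$ at a point $x_0$ with a resonant hyperbolic angle. In particular the intersection is transverse there.

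Let $Z=S_0\cap S_1$ near $x_0$, and let $\alpha(z)$ be the angle along $Z$. Let $j$ be the least order of resonance of $\alpha(x_0)$. Shrink $Z$ so that no $\alpha(z)$ is zero or resonant of lower order.

Near $x_0$, a smooth spacelike graph containing $Z$ has the form $\tau=y\,m(z,y)$ with $m$ smooth and $|m|<1$. It therefore has the form $\theta=\vartheta(z,\rho)$ with $\vartheta$ smooth. Define $\widetilde S_1$ by adding $\varepsilon\chi\rho^j$ to the function $\vartheta$ of $S_1$. Here $\chi$ is a cutoff equal to $1$ near $x_0$, and $\varepsilon\ne0$ is arbitrarily small. It suffices to show that $S_1$ and $\widetilde S_1$ cannot both be joined to $S_0$ by smooth geodesics.

Suppose they are. By C(1) and B(2), every hypersurface of either geodesic contains $Z$. We obtain two smooth solutions $\vartheta,\widetilde\vartheta$ of $\mathcal L=0$, and the equation holds at $\rho=0$ by continuity. There (11) and (12) give $\ddot\vartheta=0$. So both solutions equal $s\alpha(z)$ at $\rho=0$.

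Suppose that $\widetilde\vartheta-\vartheta=\rho^i\zeta(s,z)+O(\rho^{i+1})$ with $i\ge1$, where $O(\rho^{i+1})$ denotes a smooth multiple of $\rho^{i+1}$. By (11), $b_\theta$, $b_U$ and $b_W$ are $O(\rho)$ along both solutions. Also by (11), the values along the two solutions differ as follows:

* $b$, $b_\theta$ and $\rho b_W$ differ by $O(\rho^{i+1})$;
* $b_U$ differs by $i\,b_0\rho^i\zeta+O(\rho^{i+1})$.

The coefficient of $\rho^i$ in $\mathcal L(\widetilde\vartheta)-\mathcal L(\vartheta)=0$ therefore gives
$$\ddot\zeta+\tfrac12\,i(i+3)\,\alpha(z)^2\zeta=0.\tag{13}$$

For $i<j$ the boundary values are $\zeta(0,z)=\zeta(1,z)=0$, and non-resonance forces $\zeta=0$. By induction we reach $i=j$, where $\zeta(0,x_0)=0$ and $\zeta(1,x_0)=\varepsilon$. But at resonance, every solution of (13) that vanishes at $s=0$ also vanishes at $s=1$. This is a contradiction. ∎

### 6.3 A comparison principle

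**Lemma 6.** *Let $D\subset\Sigma$ be open. Let $q$ be continuous on $[0,1]\times\overline D$, and smooth and spacelike with $\dot q\ne0$ on $[0,1]\times D$. Assume that the first variation of the energy at $q$ is $-\iint\Lambda\,\delta q$ for compactly supported $\delta q$, with $\Lambda>0$. Let $(f_s)$ be the metric geodesic between $f_0,f_1\in\mathfrak C$. Suppose that*
$$q_0\le f_0\ \text{ and }\ q_1\le f_1\ \text{ on }\overline D,\qquad q_s\le f_0\wedge f_1\ \text{ on }\partial D\text{ for all }s.$$
*Then $q_s\le f_s$ on $D$ for all $s$.*

*Proof.* The graphs of $q_s$, $0<s<1$, foliate an open set $\Omega$. Regard their normal speed $u$ and normal $N$ as fields on $\Omega$, and put $X=u^2N$. For a family $h$ of graphs in $\Omega$ set
$$\Theta(h)=\omega\,\big(2u\dot h-(dt-dh)(X)\big),$$
with the fields evaluated on the graph of $h$. If $h$ is spacelike with normal velocity $u'N'$, and $\nu=-g(N,N')\ge1$, then (1) gives
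$$\Theta(h)\,dx=(2uu'-u^2\nu)\,dA'\le u'^2dA'=e(h)\,dx.$$
Equality holds for $h=q$.

The first term of $\Theta$ is a total $s$-derivative, and the second is minus the flux of $X$. So if $h-q$ is Lipschitz with compact support in $(0,1)\times D$, the divergence theorem gives
$$\iint\big(\Theta(h)-\Theta(q)\big)=\iint\!\int_h^q(\operatorname{div}X)\,\omega\,dt\,dx\,ds.\tag{14}$$
Since $e-\Theta$ is non-negative and vanishes at $q$, the two first variations at $q$ agree. Thus $\omega\operatorname{div}X=\Lambda>0$.

Add a small positive constant to $f_0$ and $f_1$. By continuous dependence of geodesics and B(1), it suffices to treat this case, in which all the assumed inequalities are strict.

Take piecewise smooth paths $f^j$ from $f_0$ to $f_1$ with $E(f^j)\to d(f_0,f_1)^2$. By (F3) and Cauchy–Schwarz,
$$d(f^j_s,f_s)^2\le s(1-s)\big(E(f^j)-d(f_0,f_1)^2\big).$$
By B(1) and compactness of $[0,1]$, $f^j\to f$ uniformly on $[0,1]\times\Sigma$.

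Recall that $f_s\ge f_0\wedge f_1$. For large $j$ it follows that $f^j>q$ on the boundary of $(0,1)\times D$, and that $f^j>q_0\wedge q_1$ over $\overline D$. Hence $G_j=\{f^j<q\}$ is relatively compact in $(0,1)\times D$, and the graphs of $f^j_s\wedge q_s$, $0<s<1$, lie in $\Omega$.

For small $r$, the family $m_r(f^j,q)$, extended by $f^j$, is a path in $\mathfrak C$ from $f_0$ to $f_1$. So (4) gives
$$d(f_0,f_1)^2\le E(f^j)-\iint_{G_j}\big(e(f^j)-e(q)\big).$$
Apply (14) to $h=f^j\wedge q$ and use $\Theta\le e$. We get
$$\iint_{G_j}\int_{f^j}^q(\operatorname{div}X)\,\omega\,dt\,dx\,ds\le E(f^j)-d(f_0,f_1)^2\longrightarrow0.$$
If $f<q$ somewhere, uniform convergence would keep the left side bounded away from zero. ∎

### 6.4 Proof of Theorem C(3)

Fix $0<\kappa<\kappa'$ and any coordinates as in §6.1. Define $\alpha>0$ by $\frac12\kappa(\kappa+3)\alpha^2=4\pi^2$.

**The barrier.** Put
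$$\zeta(s)=\tfrac12-\cos2\pi s,\qquad\vartheta=\alpha s+\operatorname{sgn}(\rho)|\rho|^\kappa\zeta(s).$$
By (11) and (12),
$$\mathcal L(\vartheta)=2b_0\operatorname{sgn}(\rho)|\rho|^\kappa\,(\ddot\zeta+4\pi^2\zeta)+O(|\rho|^{2\kappa}+|\rho|).$$
Since $\ddot\zeta+4\pi^2\zeta=2\pi^2$, we have $\rho\,\mathcal L(\vartheta)>0$ for small $\rho\ne0$.

Near $x_0$ these hypersurfaces are graphs $t=q_s(x)$, with
$$\sqrt{\beta(x,0)}\,q_s=y\tanh(\alpha s)+\frac{\zeta(s)\,|y|^{1+\kappa}}{\cosh^{2+\kappa}(\alpha s)}+O(|y|^{1+2\kappa}).\tag{15}$$
Away from $Z$ they are smooth and spacelike, and $\dot q\ne0$. A variation points to the future exactly when $\rho\,\delta\vartheta>0$. So $q$ satisfies the first-variation hypothesis of Lemma 6.

**The endpoints.** Put $l_0=0$ and $l_1=y\tanh\alpha/\sqrt{\beta(x,0)}$. Since $\zeta(0)=\zeta(1)<0$, we have $q_i\le l_i$ near $x_0$ for $i=0,1$.

Let $\varsigma$ be the $k_0$-distance from $x_0$, and fix $\tanh\alpha<a<a'<1$. Take $r_0$ so small that on the ball $B=\{\varsigma\le r_0\}$ all the preceding properties hold, the $l_i$ are spacelike, and $q_s,l_i\le a\varsigma$. For small $r_0$, the function
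$$a'\min(\varsigma,r_0)-\tfrac12(a'-a)r_0$$
belongs to $\mathcal A$. It is negative at $x_0$ and exceeds $ar_0$ on $\partial B$. By density, some $\psi\in\mathfrak C$ has these last two properties.

For small $r$, define $f_i=m_r(l_i,\psi)$ on $B$ and $f_i=\psi$ elsewhere. Then $f_i\in\mathfrak C$, $f_i(x_0)=0$, and $f_i\ge l_i\ge q_i$ on $B$. Also $q_s\le f_0\wedge f_1$ on $\partial B$, and on $Z\cap B$, where $q_s=l_i=0$.

**The midpoint.** Lemma 6 with $D=\operatorname{int}B\setminus Z$ gives $f_{1/2}\ge q_{1/2}$ on $D$. By B(2), $f_{1/2}(x_0)=0$. Let $\varphi(y)$ be the restriction of $\sqrt{\beta(\cdot,0)}\,f_{1/2}$ to the $y$-axis through $x_0$. Since $\zeta(\frac12)>0$, (15) gives
$$\varphi(y)+\varphi(-y)-2\varphi(0)\ge c|y|^{1+\kappa}$$
for small $y$. For a $C^{1,\kappa'}$ function the left side would be $O(|y|^{1+\kappa'})$. So $f_{1/2}\notin C^{1,\kappa'}$.

Midpoints in $\overline{\mathfrak C}$ are unique, so $f_0$ and $f_1$ have no midpoint in $\mathfrak C$. ∎

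**Remark.** Both counterexamples use hypersurfaces that intersect. We do not decide whether the geodesic between two disjoint elements of $\mathfrak C$ is always smooth.
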